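\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\addtokomafont{sectioning}{\rmfamily}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\mathbin{\triangleright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\YD}{\mathcal{YD}}
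\newcommand{\Hil}{\mathcal{H}_L}
\newcommand{\Hff}{\mathcal{H}_L^{\mathrm{ff}}}
\newcommand{\Fun}[1]{\mathscr{F}(#1)}
\newcommand{\fr}[1]{\underline{#1}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\qq}{/\!/}
\DeclareMathOperator{\GS}{GS}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\title{A 2+1D TQFT for every crossed module of semisimple Hopf algebras: the ground states of the Hopf-algebraic higher Kitaev model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koppen, Faria Martins and Martin attached a commuting-projector model on surfaces to each crossed module of semisimple Hopf algebras, and computed its ground-state space for two families built from finite groups. We compute it for every crossed module. It is canonically independent of the cell decomposition, and it is the state space of an explicit finite direct sum of Turaev--Viro TQFTs. We extend the model, and this result, to Majid's braided crossed modules and to cell decompositions that are not adequate. We also determine the point-like excitations.

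For the whole family of models that depends on four finite groups $E,G,X,Y$, the ground-state spaces and their mapping class group actions are those of Quinn's TQFT for an explicit homotopy 2-type. Other crossed modules give anyon theories that occur neither in a Kitaev model for a Hopf algebra nor in a higher Kitaev model for a 2-group.
\end{abstract}

\noindent\textbf{Keywords:} Hopf crossed modules; Kitaev models; string nets; Turaev--Viro TQFT; anyon condensation.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Kitaev's quantum double model \cite{Kit} assigns to a finite group and a cell decomposition $L$ of an oriented surface $\Sigma$ a Hamiltonian made of commuting projectors, one for each vertex and one for each plaquette. Its ground-state space does not depend on $L$, and is the state space of a topological quantum field theory (TQFT). Two generalisations share this property. In the first, the group is replaced by a semisimple Hopf algebra \cite{BMCA}, and Balsam and Kirillov \cite{BK} showed that the TQFT is a Turaev--Viro theory. In the second, the group is replaced by a crossed module of groups \cite{HK,companion}. The ground states then have a basis indexed by homotopy classes of maps from $\Sigma$ to a classifying space $\cB$, so they form the state space of Quinn's finite total homotopy TQFT $\mathscr{Q}_\cB$ \cite{Quinn}.

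Koppen, Faria Martins and Martin \cite{KMM} merged the two constructions. Their \emph{Hopf-algebraic higher Kitaev model} starts from a crossed module $(A\xrightarrow{\partial}H,\la)$ of semisimple Hopf algebras. It has vertex, edge and plaquette projectors on
\[ \Hil=H^{\ot L^1}\ot A^{\ot L^2}, \]
which commute when the edge orientations and base-points of $L$ satisfy a condition called \emph{adequacy}. They constructed crossed modules from four finite groups $E,G,X,Y$, and identified the ground-state space with a state space of Quinn's TQFT when $Y=1$ and when $E=G=1$. Their introduction ends with five problems. We solve the first three, and the part of the fourth that concerns point-like excitations.

\begin{itemize}\setlength\itemsep{0em}
\item For \emph{every} crossed module of semisimple Hopf algebras and every closed connected $\Sigma$, the ground-state space has a natural description
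\[ \GS(\Sigma,L)\;\cong\;\bigoplus_{z\in I}\TV_{\cD_z}(\Sigma) \]
(Theorem \ref{thm:main}, answering Problem 2). Here $\cD$ is the multi-fusion category of $A$-modules in $H$-comodules, and there is one diagonal fusion subcategory $\cD_z$ for each indecomposable component of $\cD$. Local operators act by a scalar on each summand (Corollary \ref{cor:local}).
\item The model and this description extend to Majid's braided crossed modules, answering Problem 3, and in fact to all semisimple commutative algebras in Yetter--Drinfeld modules. Adequacy is not needed. We use edge projectors that commute on every regular cell decomposition and give the same ground states as those of \cite{KMM} (Theorem \ref{thm:ham}).
\item The point-like excitations are the simple local $A$-modules in Yetter--Drinfeld modules (Theorem~\ref{thm:exc}).
\item The ground-state spaces of the full $(E,G,X,Y)$-model are the state spaces of $\mathscr{Q}_\cB$, where $\cB$ classifies the crossed module of groupoids $X\qq E\to X\qq(Y\rtimes G)$ (Theorem \ref{thm:quinn}, answering Problem 1).
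\item The model has a single summand exactly when $\partial$ is injective (Proposition \ref{prop:coker}). In general it has summands that neither of the two earlier models can produce (Theorem \ref{thm:new}).
\end{itemize}

Our starting point is Majid's observation \cite[Proposition 2.2]{Maj} that the second Peiffer relation makes $A$ a commutative algebra in Yetter--Drinfeld modules. This suggests that the model is Kitaev's model for $H$ with $A$ condensed, in the sense of \cite{KO,Kong}. The closest earlier work in that direction is by Christian, Green, Huston and Penneys \cite{CGHP}, following an idea of C.~Jones; see also \cite{EHKP}. They condense a connected algebra in a unitary Levin--Wen model by placing a copy of it in each plaquette, and they identify the anyons with local modules. The algebra of a crossed module is connected only when $\partial$ is injective, so we have to work with multi-fusion categories. String-net models for these were studied in \cite{Chang,JTK}. Our proof follows the method of \cite{BK} and relies on Kirillov's results on string nets \cite{Kir}. Its main additional step shows that the edge projectors impose exactly the relations that turn comodule string nets into $\cD$-string nets. For crossed modules of groups, excitations in 2+1D were studied by Huxford and Simon \cite{HS}.

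Three matters are not settled here.
\begin{enumerate}\setlength\itemsep{0em}
\item We do not treat string-like defects, or the 3+1D version asked for in Problem 5 of \cite{KMM}.
\item We compare our TQFT with Quinn's on surfaces and their homeomorphisms, and not on general cobordisms.
\item The categories $\cD_z$ are integral, but we do not classify the integral fusion categories that occur.
\end{enumerate}

\section{Review of Hopf algebras, crossed modules and \'etale algebras}

All algebras, modules and comodules are finite-dimensional over $\CC$. A projector is an idempotent linear map. We omit summation signs in tensors. For fusion categories we follow \cite{EGNO}.

\subsection{Semisimple Hopf algebras and their comodules}

Fix a semisimple Hopf algebra $H$. Then $S^2=\id$, and the Haar integrals $\ell\in H$ and $\lambda\in H^*$ are cocommutative and $S$-invariant \cite{Rad}. In particular $\lambda$ is a trace, and the iterated coproducts of $\ell$ are cyclically invariant.

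Let $\cC$ be the spherical fusion category of left $H$-comodules, with coactions $u\mapsto u_{(-1)}\ot u_{(0)}$. The dual $U^*$ has coaction given by $\xi_{(-1)}\,\xi_{(0)}(u)=S(u_{(-1)})\,\xi(u_{(0)})$, and the evaluations and coevaluations are those of vector spaces. The map $u\mapsto\lambda(u_{(-1)})u_{(0)}$ projects onto the coinvariants $U^{\mathrm{co}H}$. A coinvariant tensor $u\ot w$ satisfies
\begin{equation}\label{eq:coinv}
u_{(-1)}\ot u_{(0)}\ot w=S(w_{(-1)})\ot u\ot w_{(0)}.
\end{equation}
The matrix coefficients $c(u,\xi)=u_{(-1)}\xi(u_{(0)})$ identify $H$ with $\bigoplus_U U\ot U^*$, summed over the simple comodules. If $u_i,u^i$ are dual bases, then
\begin{equation}\label{eq:coeff}
c(u,\xi)\,c(u',\xi')=c(u\ot u',\xi'\ot\xi),\qquad Sc(u,\xi)=c(\xi,u),\qquad \Delta c(u,\xi)=c(u,u^i)\ot c(u_i,\xi).
\end{equation}
Finally, $\ell=c(w_i,w^i)/\dim H$, where $w_i$ is a basis of the regular comodule $H$.

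\subsection{\'Etale algebras from crossed modules}

Let $\YD(H)$ be the braided category of Yetter--Drinfeld modules. Its objects are left modules and left comodules such that
\begin{equation}\label{eq:YD}
(h\la a)_{(-1)}\ot(h\la a)_{(0)}=h_{(1)}a_{(-1)}S(h_{(3)})\ot h_{(2)}\la a_{(0)}.
\end{equation}
It is the Drinfeld centre $\cZ(\cC)$, the half-braidings being the colinear maps $u\ot a\mapsto u_{(-1)}\la a\ot u_{(0)}$.

\begin{definition}
An \emph{\'etale algebra over $H$} is an algebra $A$ in $\YD(H)$ that is semisimple as a $\CC$-algebra and satisfies
\begin{equation}\label{eq:comm}
ab=(a_{(-1)}\la b)\,a_{(0)},\qquad\text{or equivalently}\qquad ba=a_{(0)}\,\big(S(a_{(-1)})\la b\big).
\end{equation}
\end{definition}

A \emph{crossed module} $(A\xrightarrow{\partial}H,\la)$ is a Hopf algebra map $\partial$ together with an action that makes $A$ an $H$-module algebra and coalgebra, such that
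\begin{gather}
h_{(1)}\ot h_{(2)}\la a=h_{(2)}\ot h_{(1)}\la a,\label{eq:cocentral}\\
\partial(h\la a)=h_{(1)}\partial(a)S(h_{(2)}),\qquad \partial(a)\la b=a_{(1)}\,b\,S(a_{(2)}).\notag
\end{gather}
In a \emph{braided crossed module} \cite[\S3]{Maj}, $A$ is a Hopf algebra in $\YD(H)$. The biproduct $A\rtimes H$ is then an ordinary Hopf algebra. It contains $A$ as a left coideal subalgebra, and $h\la a=h_{(1)}aS(h_{(2)})$. The axioms on $\partial\colon A\to H$ say that $t(ah)=\partial(a)h$ is a Hopf algebra map $A\rtimes H\to H$, and that $\partial(a)\la b$ equals the braided adjoint action. The latter is $a_{(1)}bS(a_{(2)})$, computed in $A\rtimes H$. Crossed modules are the case in which the coaction on $A$ is trivial. For them the next lemma is \cite[Proposition 2.2]{Maj}.

\begin{lemma}\label{lem:etale}
Let $(A\xrightarrow{\partial}H,\la)$ be a braided crossed module with $A$ semisimple. With the given action and the new coaction $a\mapsto t(a_{(1)})\ot a_{(2)}$, the algebra $A$ is \'etale. Moreover $\partial$ is a map of algebras in $\YD(H)$, where $H$ has the adjoint action and the regular coaction.
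\end{lemma}
\begin{proof}
The new coaction is multiplicative because $t$ and $\Delta$ are. Applying $t\ot\id$ to
\[\Delta(h\la a)=h_{(1)}a_{(1)}S(h_{(3)})\ot h_{(2)}\la a_{(2)}\]
gives \eqref{eq:YD}. The identity $t(k)\la b=k_{(1)}bS(k_{(2)})$ holds for $k\in A$ and for $k\in H$, hence for all $k\in A\rtimes H$. So $(t(a_{(1)})\la b)a_{(2)}=a_{(1)}bS(a_{(2)})a_{(3)}=ab$. The last claim holds because $\partial$ is the restriction of the Hopf algebra map $t$, which is the identity on $H$.
\end{proof}

We always regard a crossed module as an \'etale algebra in this way. In the unbraided case the coaction is $a\mapsto\partial(a_{(1)})\ot a_{(2)}$.

\subsection{The separability element}

Fix an \'etale algebra $A$. Let $\tau(a)$ be the trace of left, equivalently right, multiplication by $a$. Let $p=p^1\ot p^2$ be the copairing of the nondegenerate form $\tau(ab)$. On a block of $n\times n$ matrices, $p=\frac1n\sum E_{ij}\ot E_{ji}$. It is the unique tensor with
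\begin{equation}\label{eq:sep}
p^1\ot p^2=p^2\ot p^1,\qquad ap^1\ot p^2=p^1\ot p^2a,\qquad p^1p^2=1.
\end{equation}
If $A$ is a Hopf algebra with Haar integral $\Lambda$, it follows that $p=S(\Lambda_{(1)})\ot\Lambda_{(2)}$.

\begin{lemma}\label{lem:p}
The tensor $p$ is invariant and coinvariant. Moreover
\begin{equation}\label{eq:twist}
a_{(-1)}\la a_{(0)}=a=S(a_{(-1)})\la a_{(0)}.
\end{equation}
\end{lemma}
\begin{proof}
We have $(h\la a)b=h_{(1)}\la\big(a\,(S(h_{(2)})\la b)\big)$. Taking traces and using $S(h_{(2)})h_{(1)}=\eps(h)$ gives $\tau(h\la a)=\eps(h)\tau(a)$. The same argument for $(H^*)^{\mathrm{op}}$ shows that $\tau$ is colinear. So the form $\tau(ab)$ is a map of modules and of comodules, and hence so is its copairing. By \eqref{eq:comm} and invariance,
\[\tau(ba)=\tau(ab)=\tau\big((a_{(-1)}\la b)a_{(0)}\big)=\tau\big(b\,(S(a_{(-1)})\la a_{(0)})\big)\]
for all $b$. This proves the second equality in \eqref{eq:twist}. Then $a_{(-1)}\la a_{(0)}=a_{(-2)}S(a_{(-1)})\la a_{(0)}=a$.
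\end{proof}

\section{The model for an \'etale algebra on an arbitrary cell decomposition}\label{sec:model}

\subsection{Cell decompositions and the total state space}

Surfaces are compact, oriented and piecewise linear, and may have boundary. A \emph{cell decomposition} $L$ is a regular CW decomposition, so that each closed plaquette is an embedded polygon, together with a base-point among the vertices of each plaquette. This includes all decompositions of \cite[\S3.1]{KMM}, adequate or not.

A \emph{dart} $d$ is an edge with an orientation, and $\bar d$ is the opposite dart. In $\Hil=H^{\ot L^1}\ot A^{\ot L^2}$ we write $X_P\in A$ for the label of a plaquette and $x_d\in H$ for the label of a dart, with the convention $x_{\bar d}=S(x_d)$. Each dart gives an action and a coaction of $H$ on its edge, namely left multiplication and $\Delta$ applied to its label. In terms of $x=x_d$, those of $\bar d$ are
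\[ x\mapsto xS(h)\qquad\text{and}\qquad x\mapsto S(x_{(2)})\ot x_{(1)}. \]
So the actions of $d$ and $\bar d$ commute, and so do their coactions. The \emph{darts of a plaquette} $P$ are the darts $d_1,\dots,d_n$ that run \emph{clockwise} around $P$, starting from its base-point. Each has $P$ on its right.

\subsection{Vertex projectors, plaquette projectors and base-point shifts}

\begin{definition}
Let $v$ be an interior vertex. List the darts leaving $v$ and the plaquettes based at $v$ in the order in which they occur counterclockwise around $v$. The \emph{vertex projector} $V_v$ is the action of $\ell$ on the tensor product of the corresponding $H$-modules.

The \emph{plaquette projector} $F_P$ is the projector, given by $\lambda$, onto the coinvariants of the comodule $A_P\ot H_{d_1}\ot\cdots\ot H_{d_n}$. The \emph{fake-flat subspace} is $\Hff=\bigcap_P\im F_P$.

The \emph{base-point shift} $T_P$ moves the base-point of $P$ to the end of $d_1$. On $A_P\ot H_{d_1}$ it is
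\[ T_P(X\ot x)=S(x_{(1)})\la X\ot x_{(2)},\qquad T_P^{-1}(X\ot x)=x_{(1)}\la X\ot x_{(2)}. \]
\end{definition}

Both kinds of projector depend only on the cyclic order of the factors. The following is proved in \S\ref{app:shift}.

\begin{lemma}\label{lem:shift}
\begin{enumerate}\setlength\itemsep{0em}
\item Shifts intertwine the vertex and plaquette projectors for the old and new base-points. Shifts of different plaquettes commute.
\item The $V_v$ and $F_P$ are pairwise commuting projectors.
\item A full turn of the base-point around $P$ is the identity on $\im F_P$.
\end{enumerate}
\end{lemma}

\subsection{Edge projectors}

Let $d$ be a dart of an interior edge $e$, with label $x$, with $Q$ on its right and $P$ on its left. Suppose first that $P$ and $Q$ are both based at the start of $d$. Define $\alpha,\beta\colon A\ot\Hil\to\Hil$ and $E^0_d\colon\Hil\to\Hil$ by
\begin{align*}
\alpha(X_Q\ot a\ot x\ot X_P)&=X_Qa\ot x\ot X_P,\\
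\beta(X_Q\ot a\ot x\ot X_P)&=X_Q\ot a_{(-1)}x\ot a_{(0)}X_P,\\
E^0_d(X_Q\ot x\ot X_P)&=X_Qp^1\ot p^2_{(-1)}x\ot p^2_{(0)}X_P.
\end{align*}
We define vertex and plaquette projectors on $A\ot\Hil$ by listing the extra factor between $X_Q$ and $x$, both in $Q$ and at the start of $d$. The following is proved in \S\ref{app:edge}.

\begin{lemma}\label{lem:edge}
The maps $\alpha$, $\beta$ and $E^0_d$ intertwine all vertex and plaquette projectors. The map $E^0_d$ is a projector with kernel $\im(\alpha-\beta)$.
\end{lemma}

\begin{definition}
For arbitrary base-points, let $T$ be the composite of shifts that moves the base-point of $Q$ along the darts preceding $d$, and that of $P$ along the darts up to and including $\bar d$. The \emph{edge projector} is $E_e=T^{-1}E^0_d\,T$.
\end{definition}

Both base-points move clockwise here. In \cite{KMM} they move in opposite directions, and this is the source of the adequacy condition.

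\subsection{The Hamiltonian and its ground-state space}

\begin{theorem}\label{thm:ham}
Let $A$ be an \'etale algebra over $H$, and let $L$ be any cell decomposition of $\Sigma$.
\begin{enumerate}\setlength\itemsep{0em}
\item The operator $E_e$ does not depend on the choice of a dart of $e$. The operators $V_v$, $E_e$ and $F_P$ are pairwise commuting projectors.
\item Suppose that $A$ comes from a crossed module, and that $L$ is a cell decomposition in the sense of \cite{KMM}. Then $V_v$ and $F_P$ are the projectors of \cite{KMM}, and $E_e$ agrees with the edge projector of \cite{KMM} on $\Hff$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:shift} and \ref{lem:edge}, $E_e$ is a projector that commutes with all $V_v$ and $F_P$. The rest of Item 1 is proved in \S\ref{app:commute}, and Item 2 in \S\ref{app:compare}.
\end{proof}

The Hamiltonian is $\sum_v(1-V_v)+\sum_e(1-E_e)+\sum_P(1-F_P)$, where $v$ and $e$ run over interior cells. Its kernel is the \emph{ground-state space} $\GS(\Sigma,L)$. This is the image of the product $\Pi$ of all the projectors. By Item 2, for a crossed module it is the same subspace of $\Hil$ as the ground-state space of \cite{KMM}.

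\section{The ground-state space and its relation to Turaev--Viro TQFTs}

\subsection{The multi-fusion category of the model}

Let $\cD$ be the category of left $A$-modules in $\cC$. By \eqref{eq:comm}, the formula $m\cdot a=(m_{(-1)}\la a)m_{(0)}$ makes each object a bimodule, and $\cD$ is monoidal under $\ot_A$, with unit $\one=A$; see \cite{Sch}. Note that
\begin{equation}\label{eq:central}
m\cdot a=am\qquad\text{if $m$ is coinvariant.}
\end{equation}
The free module functor $U\mapsto\fr U=A\ot U$ is monoidal, by means of
\[ (X\ot u)\ot_A(X'\ot u')\longmapsto X(u_{(-1)}\la X')\ot u_{(0)}\ot u'. \]
Since $\Hom_\cD(\fr U,M)=\Hom_\cC(U,M)$, we have
\[ \langle U_1,\dots,U_n\rangle:=\Hom_\cD(\one,\fr{U_1}\ot\cdots\ot\fr{U_n})=(A\ot U_1\ot\cdots\ot U_n)^{\mathrm{co}H}. \]
Let $\mu\colon\fr A\to\one$ be the multiplication of $A$. By the same adjunction, every morphism $\fr{U'}\to\fr U$ has the form
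\begin{equation}\label{eq:factor}
(\mu\ot\id_{\fr U})\circ\fr f,\qquad\text{with $f\colon U'\to A\ot U$ colinear.}
\end{equation}

The algebra $K=\End(\one)=A^{\mathrm{co}H}$ is central in $A$ by \eqref{eq:comm}. Let $Z$ be its set of primitive idempotents. For $z,z'\in Z$, let $\cD_{zz'}$ consist of the objects with $zMz'=M$, and put $\cD_z=\cD_{zz}$.

\begin{proposition}\label{prop:D}
\begin{enumerate}\setlength\itemsep{0em}
\item The category $\cD$ is multi-fusion, and each object is a summand of a free module.
\item It has a pivotal structure for which $U\mapsto\fr U$ is pivotal. The transpose of $\mu$ is $a_i\ot a^i\in\langle A^*\rangle$, where $a_i,a^i$ are dual bases.
\item For $M\in\cD_{zz'}$, the loop $\one\to M\ot M^*\to\one$ equals $\dfrac{\dim_\CC M}{\dim_\CC zA}\,z$. Each $\cD_z$ is a spherical fusion category whose simple objects have positive integer dimensions.
\end{enumerate}
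\end{proposition}
\begin{proof}
1. Free modules are projective because $\cC$ is semisimple, and they have duals. The action $\fr M\to M$ is split by $m\mapsto p^1\ot p^2m$. So all objects are projective and have duals. Every simple object is a summand of $\fr H$, so there are finitely many.

2. Free modules inherit left and right dualities from $\cC$. These define a pivotal structure provided that the left and right transposes of each morphism agree, and the structure then extends to summands. By \eqref{eq:factor} it suffices to treat $\mu$. Its two transposes are
\[ (\mu\ot\id)(1\ot a_i\ot a^i)=a_i\ot a^i \]
and
\[ (\id\ot\mu)(1\ot a^i\ot a_i)=(a^i)_{(-1)}\la a_i\ot (a^i)_{(0)}=S\big((a_i)_{(-1)}\big)\la(a_i)_{(0)}\ot a^i. \]
They agree by \eqref{eq:twist}.

3. Let $f\in\End(\fr U)$, with $f(X\ot u_i)=Xf_{ij}\ot u_j$. Its right categorical trace is $\sum_if_{ii}\in K$, and $\tau(\sum_if_{ii})$ is its trace as a linear map. Take $f$ to be a projector with image $M$. The categorical trace is then a multiple of $z$, and $\tau(z)=\dim zA$. This gives the formula. So the dimensions in $\cD_z$ are positive and rational. Being positive, they are the Frobenius--Perron dimensions \cite[\S3.3]{EGNO}. Hence they are integers and are invariant under duality.
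\end{proof}

Write $z\sim z'$ if $\cD_{zz'}\ne0$. The equivalence classes index the indecomposable components of $\cD$. Fix a set $I\subseteq Z$ of representatives, and put $o_z=\sum_{z'\sim z}z'$. An element $k\in K$ is a combination of the $o_z$ exactly when $km=m\cdot k$ in every object. Testing on $\fr H$ shows that this means that $k$ is $H$-invariant. So the $o_z$ form a basis of $K^H$, and
\[ |I|=\dim\,(A^{\mathrm{co}H})^H. \]

\subsection{String-net spaces}\label{sec:sn}

Let $\cF$ be a pivotal multi-fusion category. A string net on a surface is an embedded graph whose edges are coloured by objects, and whose vertices are coloured by morphisms $\one\to M_1\ot\cdots\ot M_n$, where the $M_i$ colour the outgoing legs. It may end on the boundary at prescribed coloured points. The space $\SN_\cF(\Sigma)$ is spanned by string nets, modulo the linear relations that hold when they are evaluated in a disc \cite[\S3]{Kir}. We read legs clockwise. This is the convention of \cite{Kir} for the opposite orientation, and we orient the Turaev--Viro theory $\TV_\cF$ accordingly.

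The \emph{annular category} $\Ann(\cF)$ is obtained from the objects of $\cF$, with string nets on an annulus as morphisms, by adding direct sums and summands. The space $\SN_\cF(\Sigma)$ is a functor of one object of $\Ann(\cF)$ for each boundary circle. We use the following results of Kirillov \cite[\S3 and \S\S5--7]{Kir}, in which $\cF$ is a \emph{spherical fusion} category.
\begin{itemize}\setlength\itemsep{0em}
\item[(K1)] A strand can be slid across a loop coloured by $\sum_M\dim(M)\,M$, summed over simple objects, even if the loop encloses a puncture.
\item[(K2)] For closed $\Sigma$ there is a canonical isomorphism $\SN_\cF(\Sigma)\cong\TV_\cF(\Sigma)$.
\item[(K3)] There is an equivalence $\Ann(\cF)\simeq\cZ(\cF)$. The string-net space with boundary circles labelled by $M_1,\dots,M_k\in\cZ(\cF)$ is the extended Turaev--Viro space $\TV_\cF(\Sigma;M_1,\dots,M_k)$.
\end{itemize}
The next two lemmas adapt arguments of \cite{Kir} to $\cD$.

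\begin{lemma}\label{lem:cut}
Let $L$ be a decomposition of $\Sigma$ into polygons, not necessarily regular, with one coloured point on each boundary edge. Then $\SN_\cD(\Sigma\setminus L^0)$ is a quotient of
\[ \bigoplus_{M}\ \bigotimes_{P\in L^2}\Hom_\cD(\one,M_{d_1}\ot\cdots\ot M_{d_n}), \]
where $M$ runs over the colourings of the interior edges, with $M_{\bar d}=M_d^*$. The relations identify applying a morphism to a leg $d$ with applying its transpose to the leg $\bar d$. The colours may be restricted to free modules. They may also be restricted to representatives of the simple objects, and then there are no relations. The same holds for $\cD_z$ with simple colours.
\end{lemma}
\begin{proof}
An element of the sum is a colouring of the dual graph, and the relations hold among such string nets. Conversely, cut a string net transverse to $L^1$ along the edges and evaluate it in each plaquette, taking for $M_d$ the product of the colours that cross $d$. During a generic isotopy the result changes only when a vertex or a cup crosses an edge, and then it changes by one of the relations. Any disc in $\Sigma\setminus L^0$ can be isotoped into a plaquette, so the local relations are respected. The two constructions are mutually inverse.

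The quotient is a coend over one copy of $\cD$ for each interior edge. A coend may be computed on any family of objects such that each identity morphism is a sum of morphisms factoring through the family. This gives the remaining statements.
\end{proof}

In the description by simple colours, each nonzero summand determines a function $\zeta\colon L^0\to Z$ such that a dart from $v$ to $v'$ has its colour in $\cD_{\zeta(v)\zeta(v')}$. Indeed, consecutive legs in a plaquette must have matching idempotents. The summands with $\zeta$ constantly equal to $z$ make up $\SN_{\cD_z}(\Sigma\setminus L^0)$.

For an interior vertex $v$, let $B_v$ insert a small loop coloured by $\fr H$ around $v$, and divide by $\dim H$. Put $B=\prod_vB_v$.

\begin{lemma}\label{lem:fill}
The map $\pi\colon\SN_\cD(\Sigma\setminus L^0)\to\SN_\cD(\Sigma)$ is surjective, $\pi B=\pi$, and $\ker\pi=\ker B$.
\end{lemma}
\begin{proof}
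String nets and discs can be isotoped off $L^0$. So $\pi$ is surjective, and its kernel is spanned by differences of nets in which a strand passes on the two sides of an interior vertex. A contractible $\fr H$-loop has value $\dim H$, so $\pi B=\pi$. Now apply (K1) to $\cC$, where the loop is coloured by $H$, and then apply the pivotal functor $U\mapsto\fr U$. It follows that a strand coloured by a free module slides across an $\fr H$-loop. The identity of any object factors through a free module, so any strand does. Hence $B$ vanishes on $\ker\pi$.
\end{proof}

\begin{lemma}\label{lem:corner}
If $\Sigma$ is closed and connected, the inclusions $\cD_z\subseteq\cD$ induce an isomorphism
\[\bigoplus_{z\in I}\SN_{\cD_z}(\Sigma)\longrightarrow\SN_\cD(\Sigma).\]
\end{lemma}
\begin{proof}
The map regards a $\cD_z$-net as a $\cD$-net and inserts $z\in\End(\one)$ in each region. Choose a decomposition with a single vertex $v$. By Lemma \ref{lem:cut}, $\SN_\cD(\Sigma\setminus v)=\bigoplus_{z\in Z}N_z$, where $N_z=\SN_{\cD_z}(\Sigma\setminus v)$.

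Let $s\in N_{z'}$, with $z'\sim z\in I$. Insert around $v$ a loop coloured by a nonzero object of $\cD_{z'z}$, with $z'$ outside. The result lies in $N_z$. By Proposition \ref{prop:D}(3), its image under $\pi$ is a nonzero multiple of $\pi(s)$. This proves surjectivity.

Now let $s_z\in N_z$, for $z\in I$, satisfy $\pi(\sum s_z)=0$. Then $B(\sum s_z)=0$. Since distinct elements of $I$ are inequivalent, the $N_z$-component of this equation says that $s_z$ is killed by inserting a loop coloured by $z\fr Hz$. In $\SN_{\cD_z}(\Sigma)$ that loop is contractible, and its value is a positive number. So $s_z$ vanishes in $\SN_{\cD_z}(\Sigma)$.
\end{proof}

\subsection{Ground states as string nets}

Let $L$ be a cell decomposition of $\Sigma$, and put a point coloured by $\fr H$ on each boundary edge. Expand the label of each interior edge in matrix coefficients. By \eqref{eq:coeff},
\begin{equation}\label{eq:ff}
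\Hff=\bigoplus_{U}\ \bigotimes_{P\in L^2}\langle U_{d_1},\dots,U_{d_n}\rangle,
\end{equation}
where $U$ runs over the colourings of interior edges by simple comodules, and $U_d=H$ on the boundary. So a fake-flat state is a colouring of the dual graph by free modules. This defines maps
\[ \Psi_L\colon\Hff\longrightarrow\SN_\cD(\Sigma\setminus L^0),\qquad \Phi_L=\pi\Psi_L\colon\Hff\longrightarrow\SN_\cD(\Sigma). \]
The pivotal rotation $\langle U,W\rangle\to\langle W,U\rangle$ sends $X\ot u\ot w$ to
\[ (u^i)_{(0)}(u)\,(u^i)_{(-1)}\la X\ot w\ot u_i=S(u_{(-1)})\la X\ot w\ot u_{(0)}. \]
This is the base-point shift. Hence $\Psi_L$ and $\Phi_L$ are unchanged by shifts.

\begin{theorem}\label{thm:sn}
The map $\Phi_L$ is surjective, and its kernel is $\Hff\cap\ker\Pi$. Hence $\Phi_L\Pi=\Phi_L$ on $\Hff$, and $\Phi_L$ restricts to an isomorphism $\GS(\Sigma,L)\to\SN_\cD(\Sigma)$.
\end{theorem}
\begin{proof}
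\emph{Edges.} Use Lemma \ref{lem:cut} with free colours. By \eqref{eq:factor}, its relations are generated by those for colinear maps and those for the morphisms $\mu\ot\id_{\fr U}$. Since $\cC$ is semisimple, the quotient by relations of the first kind is \eqref{eq:ff}, and the quotient map takes matrix coefficients on each edge. So $\Psi_L$ is surjective, and its kernel is spanned by the images of relations of the second kind.

Consider such a relation at a dart $d$. After shifts, both neighbours $Q$ and $P$ are based at the start of $d$. Let their colours be
\[ X_Q\ot a\ot u\ot w\in\langle A\ot U,W\rangle,\qquad X_P\ot w'\ot\xi\in\langle W',U^*\rangle, \]
where $W$ and $W'$ collect the other legs, and put $x=c(u,\xi)$. Applying $\mu\ot\id$ to the first colour gives $X_Qa\ot u\ot w$. The resulting labels of $Q$, $d$ and $P$ are $X_Qa\ot x\ot X_P$. Applying the transpose to the second colour gives $a_iX_P\ot w'\ot\xi\ot a^i$, by Proposition \ref{prop:D}(2) and \eqref{eq:central}. The resulting labels are
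\[ X_Q\ot c(a\ot u,\xi\ot a^i)\ot a_iX_P=X_Q\ot a_{(-1)}x\ot a_{(0)}X_P. \]
So the relation is $(\alpha-\beta)(X_Q\ot a\ot x\ot X_P\ot\cdots)$. As in \eqref{eq:ff}, the arguments that occur span the fake-flat subspace of $A\ot\Hil$. By Lemma \ref{lem:edge}, these relations therefore span $\Hff\cap\ker E^0_d$. Undoing the shifts, and using that the $E_e$ commute, we obtain
\begin{equation}\label{eq:kerpsi}
\ker\Psi_L=\sum_e\Hff\cap\ker E_e=\Hff\cap\ker\prod_eE_e.
\end{equation}

\emph{Vertices.} Let $v$ be an interior vertex. After shifts, no plaquette is based at $v$. Let $d^1,\dots,d^k$ be the darts leaving $v$, in counterclockwise order, with labels $c(u_j,\xi_j)$. By \eqref{eq:coeff}, the operator $(\dim H)V_v$ replaces these labels by
\[ c(w_{i_j}\ot u_j,\ \xi_j\ot w^{i_{j+1}}), \]
summed over $i_1,\dots,i_k$, with $i_{k+1}=i_1$. The plaquette between $d^j$ and $d^{j+1}$ has consecutive darts $\bar d^{\,j}$ and $d^{j+1}$. In its colour, $\xi_j\ot u_{j+1}$ is replaced by $\xi_j\ot w^i\ot w_i\ot u_{j+1}$. So a coevaluation of $\fr H$ is inserted in each corner at $v$, and these arcs join to form a loop around $v$. Thus $\Psi_LV_v=B_v\Psi_L$.

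\emph{Conclusion.} Both $\Psi_L$ and $\pi$ are surjective. Let $y\in\Hff$. By Lemma \ref{lem:fill}, $\Phi_Ly=0$ if and only if $B\Psi_Ly=\Psi_L\prod_vV_v\,y$ vanishes. By \eqref{eq:kerpsi}, this holds if and only if $\Pi y=0$.
\end{proof}

For closed $\Sigma$, the maps $\Phi_{L'}^{-1}\Phi_L$ form a transitive system of isomorphisms between the ground-state spaces of all cell decompositions. They are given by local formulas, as follows.

\begin{lemma}\label{lem:moves}
Suppose that the cell decomposition $L'$ is obtained from $L$ by one of the following moves, and let $r\colon\Hff\to\mathcal{H}^{\mathrm{ff}}_{L'}$ be the map indicated.
\begin{enumerate}\setlength\itemsep{0em}
\item Erase a bivalent vertex that is not a base-point: $r(x\ot x')=xx'$ on the two consecutive darts.
\item Erase an edge whose two neighbours are based at the start of its dart $d$: $r(X_Q\ot x_d\ot X_P)=\eps(x_d)X_QX_P$.
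\end{enumerate}
Then $\Phi_{L'}r=\Phi_L$. So the isomorphism $\GS(\Sigma,L)\to\GS(\Sigma,L')$ is $r$ followed by $\Pi$.
\end{lemma}
\begin{proof}
By \eqref{eq:coeff}, the first map merges two parallel strands of the dual graph. The second contracts a strand. Indeed, by \eqref{eq:central}, contracting $X_P\ot w'\ot\xi$ with $X_Q\ot u\ot w$ gives $\xi(u)\,X_QX_P\ot w'\ot w$, and $\xi(u)=\eps(c(u,\xi))$.
\end{proof}

Any two cell decompositions of a closed surface are related by isotopies, shifts, these moves and their inverses. This holds because barycentric and stellar subdivisions are composites of inverse moves, and stellar moves connect any two triangulations by Alexander's theorem.

\subsection{The TQFT of the model}

Let $\mathscr{Z}_{H,A}=\bigoplus_{z\in I}\TV_{\cD_z}$. As usual, the direct sum of TQFTs is taken on connected surfaces and connected cobordisms, and is extended multiplicatively.

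\begin{theorem}[Main theorem]\label{thm:main}
Let $A$ be an \'etale algebra over a semisimple Hopf algebra $H$. For instance, $A$ may come from any crossed module, or any braided crossed module, with $A$ and $H$ semisimple. For every closed oriented surface $\Sigma$ and every cell decomposition $L$ there is an isomorphism
\[ \GS(\Sigma,L)\cong\mathscr{Z}_{H,A}(\Sigma), \]
natural with respect to orientation-preserving homeomorphisms and compatible with the maps of Lemma~\ref{lem:moves}. In particular, the ground-state space is canonically independent of $L$, and as a mapping class group representation it is the state space of a 2+1D TQFT. On the sphere its dimension is $\dim(A^{\mathrm{co}H})^H$.
\end{theorem}
\begin{proof}
Both sides are multiplicative under disjoint union, so let $\Sigma$ be connected. Theorem \ref{thm:sn}, Lemma~\ref{lem:corner} and (K2) give
\[ \GS(\Sigma,L)\cong\SN_\cD(\Sigma)\cong\bigoplus_{z\in I}\SN_{\cD_z}(\Sigma)\cong\bigoplus_{z\in I}\TV_{\cD_z}(\Sigma). \]
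The last two maps are canonical and do not involve $L$. A homeomorphism $\varphi$ carries the coloured dual graph of $L$ to that of $\varphi(L)$, so the first map is natural too. Each $\TV_{\cD_z}(S^2)$ is one-dimensional.
\end{proof}

Recall that a module over a commutative algebra in a braided category is \emph{local} if its action is unchanged by the double braiding.

\begin{corollary}\label{cor:RT}
For $z\in I$, the centre $\cZ(\cD_z)$ is the category of local $o_zA$-modules in $\YD(H)$, and $\mathscr{Z}_{H,A}$ is the direct sum of the Reshetikhin--Turaev theories of these modular categories. If a braided equivalence $\YD(H)\to\YD(H')$ carries the algebra $A$ to $A'$, then $\mathscr{Z}_{H,A}\cong\mathscr{Z}_{H',A'}$.
\end{corollary}
\begin{proof}
The component of $\cD$ that contains $\cD_z$ is the category of $o_zA$-modules in $\cC$. Its centre is $\cZ(\cD_z)$ by \cite[Theorem 2.5.1]{KZ}, and it is the category of local $o_zA$-modules in $\cZ(\cC)$ by \cite[Corollary 4.5]{Sch}. The Turaev--Viro theory of a spherical fusion category is the Reshetikhin--Turaev theory of its centre \cite[Chapter~17]{TVbook}. The spherical structure with positive dimensions is unique, so braided equivalences preserve it.
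\end{proof}

\subsection{Local operators and point-like excitations}

The decomposition into summands has a direct meaning on the lattice.

\begin{corollary}\label{cor:local}
Let $\Sigma$ be closed and connected. Multiplying the label of any one plaquette by $o_z$ projects $\GS(\Sigma,L)$ onto the summand $\TV_{\cD_z}(\Sigma)$. Conversely, let $D$ be a disc made of plaquettes, and let $O$ be an operator on $\Hil$. Suppose that $O$, and each projector whose support meets that of $O$, acts only on plaquettes and interior edges of $D$. Then $\Pi O$ acts on each summand by a scalar.
\end{corollary}
\begin{proof}
The idempotent $o_z$ is central, invariant and coinvariant, so multiplication by it commutes with $\Pi$. Under $\Phi_L$ it inserts $o_z\in\End(\one)$, which proves the first claim.

Let $\Pi_1$ be the product of the projectors whose support meets that of $O$. Then $\Pi O\Pi=\Pi O\Pi_1$. Let $s$ be a $\cD_z$-net, isotoped off $D$. Cutting it as in Lemma \ref{lem:cut} gives $s=\Phi_L(1_D\ot y)$. Here $1_D$ has label $1$ on all plaquettes and interior edges of $D$, and $y$ has label $1$ on the edges of $\partial D$. Apply $O\Pi_1$ and then the plaquette projectors of $D$. The result is a fake-flat state $\omega\ot y$, with $\omega$ independent of $y$. No strand crosses $\partial D$, so $\omega$ is a closed net in $D$, with some value $k\in K$. Hence $\Phi_L\Pi O\Pi(1_D\ot y)=k_z\,s$, where the scalar $k_z$ is defined by $kz=k_zz$.
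\end{proof}

Now allow arbitrary violations of the constraints in finitely many disjoint closed discs made of plaquettes. The resulting space is the ground-state space of the complementary surface, tensored with the labels inside the discs. The next theorem describes it. Together with Corollary \ref{cor:RT}, it shows that the types of excitation are the simple local $A$-modules in $\YD(H)$.

\begin{theorem}\label{thm:exc}
Let $\Sigma$ be connected, with $k\ge1$ boundary circles having $n_1,\dots,n_k$ edges. The decomposition of $\GS(\Sigma,L)$ under the gluing of annular string nets to the boundary is
\[ \GS(\Sigma,L)\cong\bigoplus_{z\in I}\ \bigoplus_{M_1,\dots,M_k}\TV_{\cD_z}(\Sigma;M_1,\dots,M_k)\ot W_{n_1}(M_1)\ot\cdots\ot W_{n_k}(M_k), \]
where the $M_i$ run over the simple objects of $\cZ(\cD_z)$. The vector space $W_n(M)$ is nonzero and depends only on $n$ and $M$.
\end{theorem}
\begin{proof}
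Apply Lemma \ref{lem:cut} to a decomposition with one vertex on each boundary circle and no other vertices. Suppose the boundary colours lie in $\cD_{z_1},\dots,\cD_{z_k}$, with $z_i\in I$. They determine $\zeta$. So the string-net space is zero unless all $z_i$ equal one $z$, and in that case it is the string-net space of $\cD_z$.

For the annulus this says that $\bigoplus_{z\in I}\Ann(\cD_z)\to\Ann(\cD)$ is fully faithful. It is also essentially surjective. Indeed, objects of $\cD_{z'z''}$ with $z'\ne z''$ are zero in $\Ann(\cD)$. If $W\in\cD_{z'}$, choose $0\ne N\in\cD_{z'z}$ with $z\in I$. Then $W$ is a summand of $N\ot N^*\ot W$, and a rotation of the annulus identifies this with $N^*\ot W\ot N\in\cD_z$. By (K3), therefore, $\Ann(\cD)\simeq\bigoplus_{z\in I}\cZ(\cD_z)$.

In this semisimple category write $\fr H^{\ot n}\cong\bigoplus_MM\ot W_n(M)$. Every simple object of $\cD$ is a summand of $\fr H^{\ot n}$, so every $M$ occurs. By Theorem \ref{thm:sn}, $\GS(\Sigma,L)$ is the string-net space with boundary labels $\fr H^{\ot n_i}$. Decomposing these labels and applying (K3) gives the result.
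\end{proof}

\section{Some particular cases of the model}

\subsection{The cokernel summand}

\begin{proposition}\label{prop:coker}
Let $A$ come from a crossed module, braided or not. Put $N=\partial(A)$ and $N^+=N\cap\ker\eps$. One of the $\cD_z$ is the category of comodules over the Hopf algebra $H/N^+H$. It is the only one if and only if $\partial$ is injective.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:etale}, $\ker\partial$ is an ideal and a Yetter--Drinfeld submodule. So is its orthogonal complement for the trace form. Hence $A=\ker\partial\times zA$ for an idempotent $z\in K^H$, and $zA\cong N$. Since $N^{\mathrm{co}H}=\CC$, the idempotent $z$ lies in $Z$ and forms a class by itself. There are other classes exactly when $z\neq1$.

The category $\cD_z$ consists of the $N$-modules in $\cC$. Here $N$ is a left coideal subalgebra stable under the adjoint action, so $N^+H$ is a Hopf ideal. Since $N$ is semisimple, $H$ is faithfully flat over it. Takeuchi's theorem \cite[Theorem 1]{Tak} then says that $M\mapsto M/N^+M$ is an equivalence onto the comodules over $H/N^+H$. It is monoidal because the right action of $N$ on $M/N^+M$ is through $\eps$.
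\end{proof}

\subsection{The $(E,G,X,Y)$-model and its relation to Quinn's TQFT}

Let $(E\xrightarrow{\partial}G,\la)$ be a crossed module of finite groups. Let $f\colon Y\to X$ be an equivariant homomorphism between finite groups on which $G$ acts by automorphisms, with $\partial(E)$ acting trivially. Write $\Fun X$ for the Hopf algebra of functions on $X$. The crossed module of \cite[\S2.7]{KMM} is
\[ A=\Fun X\ot\CC E\xrightarrow{\ f^*\ot\partial\ }H=\Fun Y\rtimes\CC G, \]
where $H$ has the tensor product coalgebra structure and acts on $A$ through $\CC G$.

Put $\Gamma=Y\rtimes G$. Then $E\to\Gamma$ is a crossed module, with $Y$ acting trivially on $E$. The group $\Gamma$ acts on the \emph{set} $X$ by
\[ (yg)\cdot x=f(y)\,(g\la x), \]
and $\partial(E)$ acts trivially. So the action groupoids form a crossed module of groupoids $\mathcal G=(X\qq E\to X\qq\Gamma)$. Its classifying space $\cB$ is a homotopy finite 2-type.

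\begin{theorem}\label{thm:quinn}
For all $E,G,X,Y$ as above, and every closed surface $\Sigma$ with a cell decomposition $L$,
\[ \GS(\Sigma,L)\cong\mathscr{Q}_\cB(\Sigma)=\CC[\Sigma,\cB], \]
the free vector space on the homotopy classes of maps $\Sigma\to\cB$. The isomorphism is compatible with changes of $L$ and with orientation-preserving homeomorphisms. In particular, the mapping class group acts on the ground states by permuting a basis.
\end{theorem}

For $Y=1$ and for $E=G=1$, the space $\cB$ is the one found in \cite[\S4]{KMM}. For $E=X=1$ it is the classifying space of $Y\rtimes G$.

\begin{proof}
Let $A'$ be the algebra $\Fun X\ot\CC E$ over $H'=\CC\Gamma$, where $\delta_x\ot\epsilon$ has degree $\partial(\epsilon)$ and $\gamma\la(\delta_x\ot\epsilon)=\delta_{\gamma\cdot x}\ot\gamma\la\epsilon$. In \S\ref{app:equiv} we construct a braided equivalence $\YD(H)\to\YD(H')$ that carries $A$ to $A'$. By Theorem \ref{thm:main} and Corollary \ref{cor:RT}, it suffices to treat the model of $(H',A')$. For this we argue as in \cite[\S\S4.2--4.3]{KMM}.

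The space $\Hff$ has a basis of colourings, with $\gamma_d\in\Gamma$ on darts and $(x_P,\epsilon_P)\in X\times E$ on plaquettes, such that $\partial(\epsilon_P)\gamma_{d_1}\cdots\gamma_{d_n}=1$. Shifts permute these colourings, and transport $x_P$ to each corner of $P$. By Theorem \ref{thm:sn} and Lemma \ref{lem:edge}, $\SN_\cD(\Sigma)$ is the quotient of $\Hff$ by the $\Gamma$-actions at the vertices and by the relations $\alpha=\beta$ at the edges. It is enough to impose the latter for generators $a$ of $A'$.

For $a=\delta_x\ot1$, they kill the colourings in which two adjacent corners carry different elements of $X$. The remaining colourings assign an element of $X$ to each vertex. They are exactly the morphisms $\Pi_2(\Sigma,L)\to\mathcal G$ from the fundamental crossed module of the skeletal filtration, which is free on the cells. For $a=1\ot\epsilon$, the relations are
\[ (\epsilon_Q\epsilon,\ \gamma_d,\ \epsilon_P)\sim(\epsilon_Q,\ \partial(\epsilon)\gamma_d,\ \epsilon\epsilon_P). \]
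These identifications and the vertex actions are the homotopies supported on one edge or one vertex, and they generate all homotopies of morphisms \cite[\S4.3]{companion}. They also preserve the set of killed colourings. So the quotient is free on the homotopy classes of morphisms. By the Brown--Higgins theorem \cite[Theorem A]{BH}, these classes are in natural bijection with $[\Sigma,\cB]$.

It remains to see that the resulting isomorphism $\SN_\cD(\Sigma)\cong\CC[\Sigma,\cB]$ does not depend on $L$. Isotopies and shifts do not change it. Each map $r$ of Lemma \ref{lem:moves} restricts a morphism along the map $\Pi_2(\Sigma,L')\to\Pi_2(\Sigma,L)$ induced by the identity of $\Sigma$, so it preserves the class in $[\Sigma,\cB]$. This proves independence of $L$. Compatibility with homeomorphisms follows by transporting $L$.
\end{proof}

\subsection{Crossed modules that give further phases}

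If $H$ is a group algebra, every simple object of $\cD_z$ is a summand of $zA\ot U$ with $\dim U=1$. By Proposition~\ref{prop:D}(3) it is invertible. So every summand of a 2-group model is given by a pointed category, that is, by a twisted Dijkgraaf--Witten theory. If instead $A=\CC$, the anyons form $\YD(H)$. General crossed modules go beyond both classes.

\begin{theorem}\label{thm:new}
For each prime $q\equiv3\pmod4$ there is a crossed module $(\CC\ZZ_4\xrightarrow{\partial}H,\la)$, with $\dim H=4q^2$, that has two summands $\cD_+$ and $\cD_-$ and the following property. The category $\cZ(\cD_-)$ is braided equivalent neither to the centre of a pointed fusion category, nor to $\YD(H')$ for any semisimple Hopf algebra $H'$.
\end{theorem}
\begin{proof}
We use the Hopf algebras of Nikshych \cite[\S4]{Nik}. Let $\omega=e^{2\pi i/q}$. Let $\cT$ be the Tambara--Yamagami category \cite{TY} of $\mathbb F_q^2$, with bicharacter $\chi(b,b')=\omega^{b_1b_2'+b_2b_1'}$ and parameter $1/q$. It is $\ZZ_2$-graded, with the non-invertible simple object $m$ in odd degree. It has a fibre functor, and the exchange $\theta$ of the two coordinates acts on it strictly. So the equivariantisation $\cC=\cT^{\ZZ_2}$ is the category of comodules over a semisimple Hopf algebra $H$ of dimension $4q^2$.

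The grading gives a decomposition $H=H_0\oplus H_1$ into subcoalgebras, which is also an algebra grading. The sign object $\mathrm{sgn}\in\cC$ gives a group-like element $g\in H_0$ of order two. It is central, because the canonical half-braiding of $\mathrm{sgn}$ is the flip on underlying vector spaces. Let $a$ generate $\ZZ_4$, and set
\[ \partial(a)=g,\qquad h\la a^j=\eps(h)\,a^{(-1)^ij}\quad\text{for }h\in H_i. \]
This action makes $\CC\ZZ_4$ a module algebra and coalgebra and satisfies \eqref{eq:cocentral}, since the $H_i$ are subcoalgebras. The Peiffer relations hold because $g$ is central, of order two and even.

We have $K=K^H=\CC z_+\oplus\CC z_-$, with $z_\pm=(1\pm a^2)/2$. Each algebra $z_\pm A$ is $\one\oplus\mathrm{sgn}$, with $\mathrm{sgn}$ spanned by $az_\pm$. Inversion in $\ZZ_4$ multiplies $az_\pm$ by $\pm1$. So in $z_+A$ the sign object has its canonical half-braiding. In $z_-A$ its half-braiding with a homogeneous object $U$ is multiplied by $(-1)^{|U|}$.

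Let $\cT'$ be $\cT$ with the product $U\ot'W=U\ot\theta^{|U|}(W)$. This is a graded twist in the sense of \cite{BNY}, and $\theta$ still acts on it. If $s_W\colon\theta(W)\to W$ denotes an equivariant structure, the maps $\id_U\ot s_W^{|U|}$ make the identity a monoidal equivalence $(\cT')^{\ZZ_2}\simeq\cC$. Since $s_{\mathrm{sgn}}=-1$, it multiplies the canonical half-braiding of $\mathrm{sgn}$ by $(-1)^{|U|}$. A category is recovered from its $\ZZ_2$-equivariantisation as the modules over $\one\oplus\mathrm{sgn}$ with the canonical half-braiding \cite[\S4]{DGNO}. Hence $\cD_+\simeq\cT$ and $\cD_-\simeq\cT'$.

The category $\cT'$ has the same fusion rules as $\cT$, and its associator on $(b,m,b')$ is $\chi(b,\theta b')=\omega^{b_1b_1'+b_2b_2'}$. So it is a Tambara--Yamagami category for this bicharacter. Such a category is group-theoretical exactly when some subgroup equals its own orthogonal complement \cite[Theorem 4.6]{GNN}. There is no such subgroup, because $-1$ is not a square modulo $q$.

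Fusion categories with braided equivalent centres are Morita equivalent \cite[Theorem 3.1]{ENO}. So $\cZ(\cT')$ is not the centre of a group-theoretical category, and in particular not of a pointed one. If it were $\YD(H')$, then $\dim H'=2q^2$. But all semisimple Hopf algebras of this dimension are group-theoretical \cite[\S9]{ENO}.
\end{proof}

\section{Appendix (calculations)}

\subsection{Proof of Lemma \ref{lem:shift}}\label{app:shift}

1. Let $d=d_1$ have label $x$. Before the shift, $P$ immediately precedes $d$ in the list at the start of $d$. After the shift, $P$ immediately follows $\bar d$ in the list at the end of $d$. The claim for these two vertices therefore follows from
\begin{align*}
T_P(h_{(1)}\la X\ot h_{(2)}x)&=S(x_{(1)})S(h_{(2)})h_{(1)}\la X\ot h_{(3)}x_{(2)}=S(x_{(1)})\la X\ot hx_{(2)},\\
T_P(X\ot xS(h))&=h_{(2)}S(x_{(1)})\la X\ot x_{(2)}S(h_{(1)}).
\end{align*}
The other vertex projectors act on different factors. Next, $T_P^{-1}$ is the colinear half-braiding $H_d\ot A_P\to A_P\ot H_d$, and $F_P$ depends only on the cyclic order. So $T_P$ intertwines $F_P$. The projector and the shifts of any other plaquette involve this edge only through the coaction of $\bar d$, which commutes with that of $d$.

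2. The operators are projectors because $\ell$ and $\lambda$ are idempotent. Two vertex projectors commute because the actions of opposite darts do. The same holds for plaquette projectors and coactions. For $V_v$ and $F_P$, we may assume that $v\in\partial P$ and, by Item 1, that $P$ is not based at $v$. Their common factors are then two consecutive darts of $P$, with labels $x'$ entering $v$ and $x$ leaving $v$. The vertex acts on them by $x'S(h_{(1)})\ot h_{(2)}x$. The coaction of $P$ sends this to
\[ x'_{(1)}S(h_{(2)})h_{(3)}x_{(1)}\ot x'_{(2)}S(h_{(1)})\ot h_{(4)}x_{(2)}=x'_{(1)}x_{(1)}\ot x'_{(2)}S(h_{(1)})\ot h_{(2)}x_{(2)}. \]
So the action is colinear, and the two projectors commute.

3. Let $w$ be the tensor product of the labels of the darts of $P$. A full turn sends $X\ot w$ to $S(w_{(-1)})\la X\ot w_{(0)}$. On coinvariants this equals $X_{(-1)}\la X_{(0)}\ot w=X\ot w$, by \eqref{eq:coinv} and \eqref{eq:twist}. \qed

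\subsection{Proof of Lemma \ref{lem:edge}}\label{app:edge}

The map $\alpha$ intertwines the projectors because the multiplication of $A$ is linear and colinear. At the start of $d$, the map $\beta$ is $H$-linear, since by \eqref{eq:YD}
\[ (h_{(1)}\la a)_{(-1)}h_{(2)}x\ot(h_{(1)}\la a)_{(0)}(h_{(3)}\la X_P)=h_{(1)}a_{(-1)}x\ot h_{(2)}\la(a_{(0)}X_P). \]
It commutes with the action at the end of $d$, which is by right multiplication. For the coaction of $Q$, both orders of composition send $a\ot x\ot X_P$ to $a_{(-2)}x_{(1)}\ot a_{(-1)}x_{(2)}\ot a_{(0)}X_P$. In $P$, the factors $H_{\bar d}$ and $A_P$ are cyclically consecutive. Their coaction sends $a_{(-1)}x\ot a_{(0)}X$ to
\[ S(x_{(2)})S(a_{(-2)})a_{(-1)}X_{(-1)}\ot a_{(-3)}x_{(1)}\ot a_{(0)}X_{(0)}=S(x_{(2)})X_{(-1)}\ot a_{(-1)}x_{(1)}\ot a_{(0)}X_{(0)}. \]
So $\beta$ intertwines $F_P$ too. The map $E^0_d$ inserts $p$, and then applies $\alpha$ to $p^1$ and $\beta$ to $p^2$. By Lemma \ref{lem:p}, it also intertwines the projectors.

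The maps $\alpha$ and $\beta$ are a right and a left action of $A$ that commute. The second identity in \eqref{eq:sep} gives $E^0_d\alpha=E^0_d\beta$, and the third gives $\im(1-E^0_d)\subseteq\im(\alpha-\beta)$. So $E^0_d$ is a projector with the stated kernel. \qed

\subsection{Commutation relations among edge projectors}\label{app:commute}

Let $\sm_d(h)$ be left multiplication by $h$ on the label of $d$. Let $P$ have darts $d_1,\dots,d_n$. For $0\le i\le n$, let $w$ be the tensor product of the first $i$ labels, and put
\[ \sr^P_i(a)(X_P\ot w)=X_P\,(w_{(-1)}\la a)\ot w_{(0)}. \]
Since $A$ is a module algebra, conjugation by $T_P$ turns $\sr^P_i(a)$ into $\sr^P_{i-1}(a)$ when $i\geq1$. For $d=d_i$, define
\[ \rho_d(a)=\sr^P_{i-1}(a_{(0)})\,\sm_d(S(a_{(-1)})),\qquad \sigma_d(a)=\sr^P_i(a). \]
We need three facts.
\begin{itemize}\setlength\itemsep{0em}
\item[(a)] Operators $\sr$ of different plaquettes commute, as do operators $\sm$ of different edges. Also $\sm_d$ commutes with $\sr^P_i$, unless the edge of $d$ is among the first $i$ edges of $P$.
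\item[(b)] The operator $\rho_{d_i}(a)$ commutes with $\sr^P_j(b)$ for $j\ge i$.
\item[(c)] The edge projector defined by $d$ equals both $\rho_d(p^1)\sigma_{\bar d}(p^2)$ and $\rho_{\bar d}(p^1)\sigma_d(p^2)$. In particular, it equals the one defined by $\bar d$.
\end{itemize}
Fact (a) holds because the coactions of opposite darts commute. In (b) and (c) we may conjugate by shifts along the preceding darts, and so assume that the darts concerned come first in their plaquettes.

For (b), let $x$ be the first label and $w$ the product of the next $j-1$ labels. By \eqref{eq:comm},
\begin{align*}
\sr^P_j(b)\rho_{d_1}(a)(X\ot x\ot w)&=Xa_{(0)}\big(S(a_{(-1)})x_{(1)}w_{(-1)}\la b\big)\ot S(a_{(-2)})x_{(2)}\ot w_{(0)}\\
&=X\big(x_{(1)}w_{(-1)}\la b\big)a_{(0)}\ot S(a_{(-1)})x_{(2)}\ot w_{(0)},
\end{align*}
and this is $\rho_{d_1}(a)\sr^P_j(b)(X\ot x\ot w)$.

For (c), the composite $T$ is now the single shift $x\ot X_P\mapsto x_{(1)}\ot x_{(2)}\la X_P$, where $x=x_d$. By \eqref{eq:twist} and \eqref{eq:comm}, we have $S(a_{(-1)})\la(a_{(0)}b)=a_{(0)}(S(a_{(-1)})\la b)=ba$. Therefore
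\begin{align*}
T^{-1}E^0_dT(X_Q\ot x\ot X_P)&=X_Qp^1\ot p^2_{(-2)}x_{(1)}\ot S(x_{(2)})S(p^2_{(-1)})\la\big(p^2_{(0)}(x_{(3)}\la X_P)\big)\\
&=X_Qp^1\ot p^2_{(-1)}x_{(1)}\ot S(x_{(2)})\la\big((x_{(3)}\la X_P)p^2_{(0)}\big)\\
&=X_Qp^1\ot p^2_{(-1)}x_{(1)}\ot X_P\big(S(x_{(2)})\la p^2_{(0)}\big)\\
&=X_Qp^1_{(0)}\ot S(p^1_{(-1)})x_{(1)}\ot X_P\big(S(x_{(2)})\la p^2\big).
\end{align*}
The last step is \eqref{eq:coinv} for $p$, and the result is the value of $\rho_d(p^1)\sigma_{\bar d}(p^2)$. Now use the invariance $p^1\ot S(h)\la p^2=h\la p^1\ot p^2$, then \eqref{eq:YD}, and then \eqref{eq:coinv} again. The last line becomes
\[ X_Q(x_{(3)}\la p^1_{(0)})\ot x_{(4)}S(p^1_{(-1)})S(x_{(2)})x_{(1)}\ot X_Pp^2=X_Q(x_{(1)}\la p^1)\ot x_{(2)}p^2_{(-1)}\ot X_Pp^2_{(0)}. \]
This is the value of $\rho_{\bar d}(p^2)\sigma_d(p^1)$. Since $p$ is symmetric, (c) follows.

Let $e\ne e'$ be interior edges. Suppose first that $e'$ does not precede $e$ in any plaquette. By (c), $E_{e'}$ is a sum of products of operators $\sm$ on $e'$ and operators $\sr^P_j$, where $P$ is adjacent to $e'$ and $j+1$ is at least the position of $e'$ in $P$. The former commute with $E_e$ by (a). So do the latter if $P$ is not adjacent to $e$. If $P$ is adjacent to $e$, write $E_e=\rho_d(p^1)\sigma_{\bar d}(p^2)$ with $d$ a dart of $P$. Then $\sr^P_j$ commutes with $\rho_d$ by (b), and with $\sigma_{\bar d}$ by (a). Hence $E_e$ and $E_{e'}$ commute.

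By symmetry, the only remaining case is that $e$ precedes $e'$ in one plaquette and follows it in another. Let $d,d'$ be their darts in the first plaquette, and write
\[ E_e=\rho_d(p^1)\sigma_{\bar d}(p^2),\qquad E_{e'}=\rho_{\bar d'}(p^1)\sigma_{d'}(p^2). \]
The pairs $(\rho_d,\sigma_{d'})$ and $(\rho_{\bar d'},\sigma_{\bar d})$ commute by (b). The pairs $(\rho_d,\rho_{\bar d'})$ and $(\sigma_{\bar d},\sigma_{d'})$ commute by (a). \qed

\subsection{Comparison with the operators of Koppen, Faria Martins and Martin}\label{app:compare}

Let $A$ come from a crossed module. By \eqref{eq:cocentral}, the position of the plaquettes in the list at a vertex is immaterial. Listing them last gives the vertex projector of \cite[\S3.2]{KMM}.

Let $y_1,\dots,y_n$ be the labels of the darts running counterclockwise around $P$ from its base-point. Then $F_P$ replaces $X_P$ by $(X_P)_{(2)}$ and each $y_i$ by $(y_i)_{(1)}$, with coefficient
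\[ \lambda\Big(\partial\big((X_P)_{(1)}\big)\,S\big((y_n)_{(2)}\big)\cdots S\big((y_1)_{(2)}\big)\Big)=\lambda\Big((y_1)_{(2)}\cdots(y_n)_{(2)}\,S\partial\big((X_P)_{(1)}\big)\Big). \]
This is the plaquette projector of \cite[\S3.4]{KMM}.

Let $d$ be the chosen orientation of $e$. Let $T'$ move the base-point of $Q$ clockwise, and that of $P$ counterclockwise, to the start of $d$ without passing along $e$. Let $w$ collect the labels that precede $d$ in $Q$, and $w'$ those that follow $\bar d$ in $P$. Cyclic invariance gives $p^1\ot p^2_{(-1)}\ot p^2_{(0)}=S(\Lambda_{(2)})\ot\partial(\Lambda_{(3)})\ot\Lambda_{(1)}$. So $T'^{-1}E^0_dT'$ sends $X_Q\ot x\ot X_P\ot w\ot w'$ to
\[ X_Q\big(w_{(-1)}\la S(\Lambda_{(2)})\big)\ot\partial(\Lambda_{(3)})x\ot\big(S(w'_{(-1)})\la\Lambda_{(1)}\big)X_P\ot w_{(0)}\ot w'_{(0)}. \]
By \eqref{eq:cocentral}, it does not matter which leg of the coproduct of an edge label acts on $A$. So this is the edge projector of \cite[\S3.3]{KMM}. Finally, $T$ and $T'$ differ by a full turn around $P$, which is the identity on $\Hff$ by Lemma \ref{lem:shift}. \qed

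\subsection{The braided equivalence used in Theorem \ref{thm:quinn}}\label{app:equiv}

Let $H=\Fun Y\rtimes\CC G$ and $\Gamma=Y\rtimes G$. That $\YD(H)\simeq\YD(\CC\Gamma)$ is known; see \cite{BGM} and \cite[\S3.1]{Nik}. We need explicit formulas in order to follow the algebra $A$. Products of group elements are taken in $\Gamma$.

An $H$-comodule is a $G$-graded space with a degree-preserving action of $Y$, the coaction on a vector of degree $g$ being $u\mapsto\sum_y\delta_yg\ot y^{-1}u$. An $H$-module is a $Y$-graded space with an action of $G$ that conjugates degrees. Projecting \eqref{eq:YD} along $H\to\CC G$ shows that the two gradings of a Yetter--Drinfeld module are compatible. Let $u$ have bidegree $(g,\eta)\in G\times Y$. For $h\in G$, condition \eqref{eq:YD} says that $h$ conjugates the $G$-degree, and that the two actions combine to an action of $\Gamma$. For $h\in\Fun Y$, it says that $yu$ has $Y$-degree $y\eta g^{-1}y^{-1}g$. Together these conditions say that $\Gamma$ conjugates the degree
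\[ \gamma=g\eta^{-1}\in\Gamma. \]
This identifies the objects and morphisms of $\YD(H)$ with those of $\YD(\CC\Gamma)$.

In $\YD(H)$, the vector $u\ot u'$ has bidegree $(gg',\eta\eta')$, the group $G$ acts diagonally, and $y(u\ot u')=yu\ot(g^{-1}yg)u'$. The braiding is $u\ot u'\mapsto gu'\ot\eta(gu')^{-1}u$, where $\eta(\cdot)$ denotes the $Y$-degree. Define a bijection from the tensor product in $\YD(\CC\Gamma)$ to that in $\YD(H)$ by
\[ J(u\ot u')=u\ot\eta^{-1}u'. \]
We check that $J$ is a braided monoidal structure on the identification.
\begin{itemize}\setlength\itemsep{0em}
\item The vector $J(u\ot u')$ has bidegree $(gg',\eta'g'^{-1}\eta g')$, so its $\Gamma$-degree is $\gamma\gamma'$.
\item The map $J$ commutes with $G$, and $J(yu\ot yu')=yu\ot g^{-1}yg\eta^{-1}u'=y\,J(u\ot u')$.
\item Both composites of $J$ on three factors give $u\ot\eta^{-1}u'\ot g'^{-1}\eta^{-1}g'\eta'^{-1}u''$.
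\item The braiding sends $J(u\ot u')$ to $\gamma u'\ot\eta(\gamma u')^{-1}u=J(\gamma u'\ot u)$.
\end{itemize}
On $A=\Fun X\ot\CC E$ the $Y$-degree is trivial. So $J$ is the identity on $A\ot A$, and the multiplication is unchanged. The coaction is $\delta_x\ot\epsilon\mapsto\sum_y\delta_y\,\partial(\epsilon)\ot(\delta_{f(y)^{-1}x}\ot\epsilon)$. Hence $\delta_x\ot\epsilon$ has $\Gamma$-degree $\partial(\epsilon)$, and $y$ sends it to $\delta_{f(y)x}\ot\epsilon$. Thus $A$ is carried to $A'$. \qed

\end{document}
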